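\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{tr}[theorem]{Theorem}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

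\begin{document}

\title{Recognition of simple modular Lie superalgebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finite dimensional simple Lie superalgebra over an algebraically closed field of characteristic $p>5$. We prove that if the even part of $\G$ maps onto a Lie algebra of Cartan type in at least six variables, then $\G$ is a filtered deformation of a complete or partial prolong of the non-positive part of a superalgebra from one of the eight Cartan series. Nothing is assumed about the kernel of this map or about the odd part of $\G$ as a module. The bound six is sharp.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the classification of finite dimensional simple Lie superalgebras over an algebraically closed field $\Bbbk$ of characteristic $p>5$. Its starting point is the work of Bouarroudj and Zubkov \cite{BZ}, who study almost-simple supergroups by asking which odd modules and brackets can be attached to a given almost-simple algebraic group. Their supergroups are smooth, so the simple Lie algebras involved are classical. By the Block--Wilson--Strade--Premet theorem (see \cite{PS, St}), the only other simple Lie algebras for $p>5$ are those of Cartan type. We ask the same question for them. The highest weight theory used in \cite{BZ} is then not available, since the odd part need not be a rational, restricted or graded module.

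The expected answer is given by the super Kostrikin--Shafarevich conjecture of Leites \cite{Le}. It says that for $p>5$ every simple Lie superalgebra is obtained from a simple complex one, finite dimensional or vectorial, by reduction modulo $p$, passage to a simple subquotient and deformation. The vectorial superalgebras give eight modular series $\mathrm{W, S, H, K, HO, SHO, KO, SKO}$ (see \cite{BL}) and several exceptional families. Superalgebras with a Cartan matrix were classified in \cite{BGL}. On the vectorial side we know of no earlier theorem showing that an abstract simple Lie superalgebra must come from these series.

Our main result is Theorem \ref{main}. Let $\G$ be simple with $\G_\od\neq 0$, and suppose that $\G_\ev$ has a quotient $A$ of Cartan type in $m\geq 6$ variables. The algebra $A$ need not be simple, graded or restricted. Then $\G$ has a Weisfeiler filtration whose graded superalgebra $\fg=\oplus_{i\geq -2}\fg_i$ has one of the following non-positive parts, where $d\geq 1$.
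\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
\text{type of } A & \dim\fg_{-2} & \dim\fg_{-1} & \fg_0 & \text{series}\\ \hline
\mathrm{W, S} & 0 & m|d & \mathfrak{sl}(m|d)\subseteq\fg_0\subseteq\gl(m|d) & \mathrm{W, S}\\
\mathrm{W, S} & 0 & m|m & \mathfrak{spe}(m)\subseteq\fg_0\subseteq\mathfrak{cpe}(m) & \mathrm{HO, SHO}\\
\mathrm{W, S} & 0|1 & m|m & \mathfrak{spe}(m)\subseteq\fg_0\subseteq\mathfrak{cpe}(m) & \mathrm{KO, SKO}\\
\mathrm{H} & 0 & m|d & \mathfrak{spo}(m|d)\subseteq\fg_0\subseteq\mathfrak{cspo}(m|d) & \mathrm{H}\\
\mathrm{K} & 1|0 & m-1|d & \mathfrak{cspo}(m-1|d) & \mathrm{K}
\end{array}
\end{equation}
Here $\mathfrak{spo}$ and $\mathfrak{pe}$ preserve a nondegenerate super skew-symmetric form on $\fg_{-1}$, even and odd respectively, $\mathfrak{spe}=[\mathfrak{pe}, \mathfrak{pe}]$, and the prefix $\mathfrak{c}$ means that the scalars are added. If $\fg_{-2}\neq 0$, then this form is the bracket on $\fg_{-1}$.

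Thus $\G$ is a filtered deformation of a complete or partial prolong of the non-positive part of a superalgebra from the indicated series. In this sense the conjecture holds for all such $\G$ and every $p>5$. For Lie algebras, a filtration of this kind characterizes the simple algebras of Cartan type, by Wilson's theorem \cite{Wi}. The statement fails for $m=5$ because of the modular analogue of $\mathrm{E}(5|10)$. Remark \ref{open} says which parts of the conjecture are not treated here.

The closest earlier results are the Recognition Theorem for graded Lie algebras \cite{BGP} and the classification of vectorial Lie superalgebras in characteristic zero \cite{Ka, LS}. We follow Kac \cite{Ka} in choosing a subalgebra whose even part is transitive on the even directions, and then determining its isotropy representation. His arguments use growth and the classification of finite dimensional simple Lie superalgebras, and neither is available in our setting.

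Instead, we take a subalgebra $\M$ of the largest dimension whose even part is the preimage of the standard maximal subalgebra of $A$. In Section 2 we show that $\M_\od$ acts nontrivially in both directions between the even and odd parts of $\G/\M$. In Section 3 we find $x\in\M_\od$ whose square is not scalar on the even directions. This square has rank at most $m$ on the odd directions. In Section 4 this bounds the weights of $\G/\M$, and the vector fields of higher order in $A$ then produce operators of rank one. The table is derived in Section 5.

\section{Basic definitions and results}

Throughout, $\Bbbk$ is algebraically closed of characteristic $p\geq 7$, and Lie (super)algebras and their modules are finite dimensional. For an odd element $x$ we set $x^2=\frac12[x, x]$. For a vector $v$ and a linear form $\xi$, the symbol $v\otimes\xi$ denotes the operator $u\mapsto\xi(u)v$. We set $\OO(l)=\Bbbk[t_1, \ldots, t_l]/(t_1^p, \ldots, t_l^p)$.

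\subsection{Lie algebras of Cartan type}

For $\mathrm{X}\in\{\mathrm{W, S, H, K}\}$, let $\mathrm{X}(m; \underline{N})$ be the usual graded Lie algebra of divided power vector fields \cite[Chapter 4]{St}. Let $\mathrm{CS}$ and $\mathrm{CH}$ consist of the fields that multiply the volume form, respectively the symplectic form, by a constant. Set $\mathrm{CW=W}$ and $\mathrm{CK=K}$. A Lie algebra $A$ is said to be \emph{of Cartan type $\mathrm{X}$ in $m$ variables} if it has a finite descending filtration $\{A_{(i)}\}$, running from $A$ to $0$, such that
\[\mathrm{X}(m; \underline{1})^{(2)}\subseteq\gr A\subseteq\mathrm{CX}(m; \underline{N})\]
for some $\underline{N}$. All simple Lie algebras of Cartan type have such a filtration \cite{PS, Wi}.

Fix such an $A$ with $m\geq 6$. Set
\[T_\ev=A/A_{(0)}, \qquad E=A_{(-1)}/A_{(0)}, \qquad n=\dim E.\]
In types $\mathrm{W, S, H}$ we have $E=T_\ev$. In type $\mathrm{K}$ we have $n=m-1$, and $\zeta$ denotes a linear form on $T_\ev$ with kernel $E$. In all cases $n\geq 6$.

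Let $\s=\mathfrak{sl}(E)$ in types $\mathrm{W, S}$, and $\s=\mathfrak{sp}(E)$ in types $\mathrm{H, K}$. The algebra $A_{(0)}$ acts on $E$ with kernel $A_{(1)}$, and its image lies between $\s$ and the normalizer $\gl(E)$ or $\mathfrak{csp}(E)$ of $\s$. In type $\mathrm{K}$ the image of $A_{(1)}$ in $\gl(T_\ev)$ is $E\otimes\zeta$, and an element acting on $E$ as a scalar $\kappa$ acts on $T_\ev/E$ as $2\kappa$. In all types $A_{(0)}v\supseteq E$ for every nonzero $v\in T_\ev$. Since $A_{(-1)}$ generates $A$, the subalgebra $A_{(0)}$ is maximal.

A space acting on $E$ is said to \emph{cover} $\s$ if its image in $\gl(E)$ contains $\s$. An $\s$-stable subspace of the normalizer of $\s$ either consists of scalars or contains $\s$.

Let $v_i$ be the standard basis of $E$, with weights $\ep_i$ and dual basis $\xi_i$. For $\mathfrak{sp}(E)$ the indices are $\pm1, \ldots, \pm\frac n2$, and $\ep_{-i}=-\ep_i$. A long root has the form $\theta=\ep_i-\ep_j$, where $j=-i$ for $\mathfrak{sp}(E)$. Its root vector is $e_\theta=v_i\otimes\xi_j$. Once $\theta$ is chosen, we call $\langle\nu, \theta^\vee\rangle$ the \emph{degree} of a weight $\nu$. Thus $v_i$ has degree $1$, $v_j$ has degree $-1$, and the other basis vectors have degree $0$.

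\begin{lm}\label{cartan}
Let $c\in A\setminus A_{(0)}$, and let $\theta=\ep_i-\ep_j$ be a long root.
\begin{enumerate}
\item $A$ has no nonzero solvable ideals.
\item The minimal polynomial of $\ad c$ has degree at least $p$.
\item If an ideal $K$ of $A_{(0)}$ covers $\s$, then $[K, c]$ contains an element that is not $\ad$-nilpotent.
\item For $1\leq k\leq 3$ there is $z_k\in\gr_k A$ of weight $\theta-k\ep_j$ with $(\ad v_j)^k z_k=e_\theta$.
\end{enumerate}
\end{lm}
\begin{proof}
By transitivity, a nonzero graded ideal of $\gr A$ meets the negative part. Hence it contains $E$ and $\s$, which gives (1).

After a linear change of coordinates, the symbol $\bar c$ of $c$ is the vector of $E$ dual to $x_1$, or it spans $\gr_{-2}A$. The operator $(\ad\bar c)^{p-1}$ is nonzero on the field $x_1^{(p-1)}\partial_2$, or on the field with generating function $x_1^{(p-1)}x_2$ or $t^{(p-1)}$, according to the case. If $a$ lifts this field, then $a, (\ad c)a, \ldots, (\ad c)^{p-1}a$ have distinct filtration degrees. This gives (2).

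For (3), note that $\gr K\supseteq[\s, \gr_r A]$ for all $r\geq 1$. So $K$ contains an element with symbol $x_1(x_2\partial_2-x_3\partial_3)$, $x_1x_2x_{-2}$ or $tx_2x_{-2}$, respectively. Its bracket with $c$ acts on $E$ as a nonzero diagonal matrix.

For (4), take a multiple of $x_j^{(k+1)}\partial_i$, or of the field with generating function $x_j^{(k+2)}$.
\end{proof}

\subsection{Ideals of irreducible Lie algebras}

We use Block's theorem \cite{Bl}: a differentiably simple associative or Lie algebra is isomorphic to $S\otimes\OO(l)$ with $S$ simple. In particular, this applies to every nonabelian minimal ideal of a Lie algebra. The following consequence is well known.

\begin{lm}\label{block}
Let $\fh\subseteq\gl(Y)$ be an irreducible Lie algebra, $\fn$ an ideal of $\fh$, and $B$ the unital associative algebra generated by $\fn$. Then $B\simeq\End(W)\otimes\OO(l)$, and $Y$ is free over $\OO(l)$. If $l>0$, then $\fh$ does not preserve the maximal ideal of $\OO(l)$. If $l=0$, then $Y=W\otimes Z$ and $\fh\subseteq\gl(W)\otimes1+1\otimes\gl(Z)$, where $Z$ is an irreducible projective representation of $\fh/\fn$.
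\end{lm}
\begin{proof}
Let $W$ be a simple $\fn$-submodule of $Y$. The factors of the filtration $W\subseteq W+\fh W\subseteq\cdots$ are sums of copies of $W$. Hence every proper ideal $J$ of $B$ is nilpotent. If $J$ is $\fh$-stable, then $JY$ is a proper submodule, so $J=0$. Thus Block's theorem applies. The Fitting ideals of $Y$ over $\OO(l)$ are $\fh$-stable, hence trivial, and so $Y$ is free. The last assertion holds because all derivations of $\End(W)$ are inner.
\end{proof}

\subsection{Modules on which a root vector has small rank}

For a restricted dominant weight $\lambda$, we regard $L(\lambda)$ as a rational module over $\mathrm{GL}(E)$ or the conformal symplectic group. By Curtis's theorem, these are the simple restricted $\s$-modules \cite[II.3.15]{Ja}. Let $\rho(\lambda)$ be the rank of $e_\theta$ on $L(\lambda)$.

We use two theorems of Premet. The set of weights of $L(\lambda)$ is the same as in characteristic zero \cite{P1}. The dimension of an $\s$-module with $p$-character $\chi$ is divisible by $p^r$, where $2r$ is the dimension of the coadjoint orbit of $\chi$ \cite{P2}. For $\chi\neq 0$ we have $r\geq\rk\s$, where $\rk\s$ equals $n-1$ or $\frac n2$.

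\begin{lm}\label{small}
Let $\fh$ be a Lie algebra between $\s$ and its normalizer.
\begin{enumerate}
\item An irreducible projective representation $Z$ of $\fh$ is an $\s$-module in a unique way. If it is restricted, in particular if $\dim Z<p^{\rk\s}$, then $Z\simeq L(\lambda)$ as a projective representation of $\fh$.
\item If $c\in\fh$ is not scalar and $\kappa\in\Bbbk$, then $c+\kappa$ has rank at least $\rho(\lambda)$ on $L(\lambda)$.
\item We have $\rho(\lambda)\geq n-2$ unless $L(\lambda)$ is $\Bbbk$, $E$ or $E^*$. If $L(\lambda)$ has a weight of degree at least $3$, then $\rho(\lambda)\geq 2(n-2)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The algebra $\s$ is perfect and its central extensions split \cite{vdK}. So $Z$ is an $\s$-module, and it has a $p$-character. This character vanishes if $\dim Z<p^{\rk\s}$. Let $Z$ be restricted, and write $\fh=\s+\Bbbk t$ with $t$ diagonal. The derivation $\ad t$ comes from a torus action, so it preserves the radical of the restricted enveloping algebra of $\s$. Hence $Z$ is semisimple over $\s$, and $Z=L(\lambda)\otimes Z'$ by Lemma \ref{block}. Since $t$ acts as $t\otimes1+1\otimes t'$, we get $\dim Z'=1$.

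(2) After a conjugation, $c$ has a nonzero $e_\theta$-component. Conjugating $c+\kappa$ by the cocharacter $\theta^\vee$ and rescaling, we obtain $e_\theta$ as a limit.

(3) Suppose that $\nu$ is a weight of degree $a+1>0$. We claim that there are at least $n-2$ weights of degree $a$. For $\mathfrak{sl}(E)$ and $\theta=\ep_1-\ep_n$, each $1<k<n$ satisfies $\nu_1>\nu_k$ or $\nu_k>\nu_n$. So $\nu-\ep_1+\ep_k$ or $\nu-\ep_k+\ep_n$ is a weight. For $\mathfrak{sp}(E)$ and $\theta=2\ep_1$, one of $\nu-\ep_1\pm\ep_k$ is a weight for each $k\geq 2$. Hence there is a weight of degree $a$ other than $a\ep_1$. It has at least $n-2$ conjugates under the stabilizer of $\theta$ in the Weyl group. This proves the claim.

The operator $[e_\theta, e_{-\theta}]$ has rank at most $2\rho(\lambda)$. Therefore $\rho(\lambda)$ is at least the number of weights of degree $1$ or $2$. This settles every case in which a weight of degree $2$ occurs. Otherwise $\lambda$ is zero or fundamental, and a fundamental module other than $E$ and $E^*$ has at least $n-2$ weights of degree $1$.
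\end{proof}

\section{Auxiliary results on the isotropy module}

From now on $\G$ is a simple Lie superalgebra with $\G_\od\neq0$, and $\phi:\G_\ev\to A$ is a surjective homomorphism. Set $I=\ker\phi$ and $P=\phi^{-1}(A_{(0)})$. Choose a subalgebra $\M$ of $\G$ \emph{of the largest dimension subject to} $\M_\ev=P$.

The $\M$-module $T=\G/\M$ has even part $T_\ev$. Its odd part is nonzero, since $[\G_\od, \G_\od]=\G_\ev$. For $x, x'\in\G_\od$, let $b(x, x')$ be the image of $[x, x']$ in $T_\ev$. Then $\M_\od$ has the largest dimension among the $b$-isotropic $P$-submodules of $\G_\od$. The preimage in $\G_\od$ of a subspace $Y\subseteq T_\od$ is denoted by $\widetilde Y$.

\begin{lm}\label{proper}
Let $N$ be a proper $\G_\ev$-submodule of $\G_\od$. The kernel of $\G_\ev$ on $\G_\od/N$ contains $[N, N]$ and is contained in $I$. In particular, either $\M_\od$ generates the $\G_\ev$-module $\G_\od$, or it is a maximal $\G_\ev$-submodule.
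\end{lm}
\begin{proof}
The Jacobi identity gives $[[N, N], \G_\od]\subseteq N$. Set $F_0=\G_\ev\oplus N$ and $F_{i+1}=\{x\in F_i\mid[x, \G]\subseteq F_i\}$. This filtration ends at zero, because $\G$ is simple. Hence $F_1$ is nilpotent. The kernel in question is an ideal of $\G_\ev$ contained in $F_1$, so it lies in $I$ by Lemma \ref{cartan}(1). Thus every proper submodule is $b$-isotropic, and the last assertion follows.
\end{proof}

\subsection{Odd submodules}

\begin{pr}\label{noodd}
For every nonzero $w\in T_\od$ we have $\M_\od w\neq 0$.
\end{pr}
\begin{proof}
Assume the contrary. Then $T_\od$ has a simple $P$-submodule $Y$ with $\M_\od Y=0$, and $b$ induces a symmetric $P$-equivariant map $Y\times Y\to T_\ev$. This map is nonzero by the choice of $\M$. Hence it is nondegenerate, and $b(Y, Y)\supseteq E$. For $y\in\M_\od$ and $x, x'\in\widetilde Y$, the Jacobi identity gives the following equality in $T$:
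\begin{equation}\label{jacobi}
y\cdot b(x, x')=[y, x]\,x'+[y, x']\,x.
\end{equation}
Let $B=\End(W)\otimes\OO(l)$ be the algebra generated by $I$ on $Y$. The elements of $I$ are skew with respect to $b$, so taking adjoints defines an anti-involution $*$ of $B$.

\smallskip
\emph{Step 1: $l=0$.} Suppose that $l>0$. Let $J$ be the radical of $B$, and set $r=l(p-1)/2\geq3$. Then $P J^iY\subseteq J^{i-1}Y$ and
\[b(J^rY, J^rY)=b(J^{2r}Y, Y)\neq0.\]
Applying $P$, we get $E\subseteq b(J^{r-1}Y, J^rY)$. By \eqref{jacobi}, the $P$-module $\M_\od E$ lies in $J^{r-2}Y\neq Y$, so it is zero. Since $A_{(-1)}$ generates $A$, the space $\M_\od$ is $\G_\ev$-stable. By Lemma \ref{proper}, $T_\od$ is a simple $\G_\ev$-module with kernel in $I$.

Let $B'$ be the algebra generated by $I$ on $T_\od$. Its radical $R$ maps onto $J$. Set
\[\mathfrak{u}=\{c\in\G_\ev\mid cT_\od\subseteq R^2T_\od\}.\]
For $c\in\mathfrak{u}$, the freeness in Lemma \ref{block} gives $[c, B']\subseteq R^2$. Hence $cR^iT_\od\subseteq R^{i+1}T_\od$, and $\phi(c)$ is $\ad$-nilpotent. By the Jacobi identity, $[x, x']\in\mathfrak{u}$ whenever the images of $x, x'\in\G_\od$ lie in $R^3T_\od$.

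Choose $x, x'$ with images in $J^rY$ such that $c=[x, x']\notin P$. If $r\geq4$, then $[P, c]\subseteq\mathfrak{u}$. If $r=3$, then $l=1$ and $p=7$. In this case the kernel $K$ of the action of $P$ on $\OO(1)$ has codimension at most $7$, so it covers $\s$. It preserves $J^3Y$, and so $[K, c]\subseteq\mathfrak{u}$. Both cases contradict Lemma \ref{cartan}(3).

\smallskip
\emph{Step 2: the structure of $Y$.} Now $Y=W\otimes Z$ and $b=\gamma\otimes b'$, where $\gamma$ is the nondegenerate symmetric or skew-symmetric form on $W$ that defines $*$. The action of $P$ on $B$ commutes with $*$, since it does so on the generators. Hence each $t\in P$ acts on $Y$ as $t_W\otimes1+1\otimes t_Z$ for a unique $t_W$ with $t_W^*=-t_W$. The map $t\mapsto t_Z$ makes $Z$ a simple $A_{(0)}$-module, and $b':Z\otimes Z\to T_\ev$ is equivariant.

An element of $A_{(1)}$ is $\ad$-nilpotent, so it has a single eigenvalue $\kappa$ on $Z$. It is nilpotent on $T_\ev$, so $2\kappa=0$. By Engel's theorem $A_{(1)}$ kills $Z$, and therefore $b(Y, Y)=E$. In the same way, the $p$-character of $Z$ on $\s$ vanishes. By Lemma \ref{small}(1), $Z=L(\lambda)$.

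\smallskip
\emph{Step 3: for every $x\in\widetilde Y\setminus\M_\od$, some element of $[\M_\od, x]$ is not scalar on $E$.} The space $[\M_\od, \M_\od]$ kills $Y$, hence also $E$. So the elements $x$ for which the assertion fails define a $P$-submodule of $Y$. It is enough to prove that $[\M_\od, \widetilde Y]$ covers $\s$.

Let $z\in\phi^{-1}(A_{(1)})$. It acts on $Y$ as the skew operator $z_W\otimes 1$. Choose $\beta\in\mathrm{U}(I)$ that acts on $Y$ in the same way and is sent to $-\beta$ by the antipode. The map $(x, x')\mapsto\phi([x, x'])$ is $I$-invariant. Hence, for $x, x'\in\widetilde Y$,
\[\phi([z, [x, x']])=\phi([(z-\beta)x, x']+[x, (z-\beta)x'])\in\phi([\M_\od, \widetilde Y]).\]
It remains to note that $[\gr_1A, E]\supseteq\s$.

\smallskip
\emph{Step 4: the highest weight.} Let $u$ and $u^-$ be highest and lowest weight vectors of $Z$. The vector $u\otimes u^-$ generates the $\s$-module $Z\otimes Z$. So $b'(u, u^-)$ determines $b'$ and is a nonzero multiple of some $v_j$, with
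\[\lambda+w_0\lambda\equiv\ep_j\pmod p.\]
It follows that $w_0\ep_j\equiv\ep_j$. This is possible only if $\s=\mathfrak{sl}(E)$ and $n=2j-1$, so that $j\geq4$. Write $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)$ and $a_i=\lambda_i-\lambda_{i+1}$. The congruence gives $a_j-a_{j-1}\equiv1$.

Set $u^\perp=\{v\in Z\mid b'(u, v)=0\}$. Set $U=\Bbbk u+\s u$ if $\dim W=1$, and $U=\Bbbk u$ otherwise. We claim that
\begin{equation}\label{rank}
e_\theta u^\perp\subseteq U, \qquad \theta=\ep_1-\ep_n.
\end{equation}
Take $x=w\otimes u\neq0$, and choose $y$ as in Step 3. Apply \eqref{jacobi} to $x'=w'\otimes v$ with $v\in u^\perp$. Here $w'$ is a fixed nonzero vector, independent of $w$ if $\dim W>1$. Contract the result with a linear form that is nonzero on $w'$ and, if $\dim W>1$, zero on $w$. We obtain a non-scalar $c\in\gl(E)$ and $\kappa\in\Bbbk$ with $(c+\kappa)u^\perp\subseteq U$. The elements $c$ that admit such a $\kappa$ form a subspace which contains the scalars and is stable under the Borel subalgebra. Hence this subspace contains $e_\theta$. A commutator with a diagonal element removes $\kappa$ and proves \eqref{rank}.

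Let $d=j-1$ if $a_{j-1}\neq0$. Otherwise let $d=j$, in which case $a_d=1$. Let $\nu$ be a permutation of $\lambda$ with $\nu_1=\lambda_{d+1}$ and $\nu_n=\lambda_d$. Let $D\subseteq\{2, \ldots, n-1\}$ be the set of positions taken by $\lambda_1, \ldots, \lambda_{d-1}$. A nonzero vector $v$ of the extreme weight $\nu$ satisfies $e_\theta v\neq0$, since $0<a_d<p$.

If $D$ has two elements greater than $d$, then $\nu+\theta$ and $\lambda$ differ in at least four positions, so $e_\theta v\notin U$. The map $b'(u, \cdot)$ commutes with the positive root vectors. So $b'(u, v)\neq0$ implies that $\nu=w_0\lambda$, or that $\nu-w_0\lambda=\ep_i-\ep_j$ with $i<j$. The second option gives $\nu_j=\lambda_j-1$, which is impossible for $j\in D$.

Thus \eqref{rank} fails as soon as $j\in D$, two elements of $D$ exceed $d$, and $\nu\neq w_0\lambda$. For $d=j-1$ take $D=\{j, \ldots, n-2\}$. For $d=j\geq5$ take $D=\{2\}\cup\{j, \ldots, n-2\}$. For $d=j=4$ take $D=\{4, 5, 6\}$. The last choice works unless $\lambda_1=\lambda_4$ and $\lambda_5=\lambda_7$.

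In the remaining case $n=7$ and $Z=\Lambda^4E\simeq\Lambda^3E^*$. Then $b'$ is a multiple of the exterior product on $\Lambda^3E^*$, which is skew-symmetric. Hence $\gamma$ is skew-symmetric and $U=\Bbbk u$. The vector $v_2\wedge v_3\wedge v_5\wedge v_7\in u^\perp$ contradicts \eqref{rank}.
\end{proof}

\subsection{Even submodules}

\begin{pr}\label{noeven}
We have $\M_\od E\neq0$, and $\M_\od$ generates the $\G_\ev$-module $\G_\od$.
\end{pr}
\begin{proof}
If either assertion fails, then $\M_\od$ is $\G_\ev$-stable and $Q=T_\od$ is a simple $\G_\ev$-module, by Lemma \ref{proper}. Let $\fh\subseteq\gl(Q)$ be spanned by the image of $\G_\ev$ and the scalars. Then $\phi$ induces a surjection $\fh/\Bbbk\to A$.

For $y\in\M_\od$ and $w, w'\in Q$, the Jacobi identity gives $[y, w]w'=-[y, w']w$. So Proposition \ref{noodd} provides, for each nonzero $w\in Q$, an element $c\in\fh$ with
\begin{equation}\label{ann}
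cw=0, \qquad cQ\subseteq\fh w, \qquad \phi(c)\notin A_{(0)}.
\end{equation}

\emph{Step 1: there are no operators $f, D$ on $Q$ such that $f$ is nilpotent, $(\ad f)^3\fh=0$, and $[D, f]$ is invertible and commutes with $f$.} Otherwise we may assume that $[D, f]=1$. If $f^iw=0$, then $iw+fDw\in\ker f^{i-1}$. By induction $\ker f^i\subseteq fQ$ for $i<p$. So all Jordan blocks of $f$ have size at least $7$.

Take $0\neq w\in\ker f$ and $c$ as in \eqref{ann}. The condition $(\ad f)^3\fh=0$ gives $cQ\subseteq\ker f^3\subseteq f^4Q$, and $cf^iQ\subseteq f^{i-2}\ker f^3$ for $i\geq 2$. Hence $c^2Q\subseteq\ker f\subseteq f^6Q$ and $c^3=0$. Then $(\ad c)^5=0$, contrary to Lemma \ref{cartan}(2).

\smallskip
\emph{Step 2: $\fh/\Bbbk\simeq A$.} Let $\fb/\Bbbk$ be a minimal ideal of $\fh/\Bbbk$, and apply Lemma \ref{block} to $\fb$. If $l>0$, then a suitable $f\in\OO(l)$ contradicts Step 1. So $Q=W\otimes Z$ with $\dim W>1$.

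Suppose that $\dim Z>1$, and apply \eqref{ann} to a decomposable vector $w'\otimes w''$. Then $c=c'\otimes1+1\otimes c''$, where $c'w'=0$ and $c''w''=0$. Moreover, $c'$ and $c''$ act on $W/\Bbbk w'$ and $Z/\Bbbk w''$ as opposite scalars $\pm\kappa$. Hence $(\ad c)^3=\kappa^2\ad c$ on $\fh$, contrary to Lemma \ref{cartan}(2). Thus $\fb$ is irreducible.

Suppose that $\fb/\Bbbk$ is not a simple nonabelian algebra. Then $\fb$ has an abelian ideal $\fn\supsetneq\Bbbk$. Indeed, if $\fb/\Bbbk$ is abelian, take any two-dimensional subspace containing $\Bbbk$. If $\fb/\Bbbk=S\otimes\OO(i)$ with $i>0$, take the preimage of $S\otimes\mathrm{soc}\,\OO(i)$. It is abelian because $S\otimes\mathrm{soc}\,\OO(i)$ lies both in the center and in the derived algebra of $S\otimes\mathrm{rad}\,\OO(i)$. Lemma \ref{block}, applied to $\fn\subseteq\fb$, gives a nilpotent $f\in\fn$ and $D\in\fb$ with $[D, f]$ invertible. Since $(\ad f)^2\fh\subseteq\fn$, this contradicts Step 1.

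So $\fb/\Bbbk$ is simple. Its centralizer in $\fh/\Bbbk$ is zero by Schur's lemma. The outer derivation algebra of a simple Lie algebra is solvable for $p>3$ \cite[Theorem 2.6]{BMP}. Hence every proper quotient of $\fh/\Bbbk$ is solvable, and $\fh/\Bbbk\simeq A$.

\smallskip
\emph{Step 3.} Let $\fh_i$ be the preimage of $A_{(i)}$ in $\fh$, and let $r$ be the largest index with $A_{(r)}\neq0$. We have $r>6$. For $f\in\fh_{r-2}$ we get $(\ad f)^2\fh\subseteq\Bbbk$, so $f$ has a single eigenvalue. By Step 1, $\fh_{r-2}$ is abelian. For $i\geq r-2$, let $\fn_i$ be the subspace of nilpotent elements of $\fh_i$. Step 1 also gives $[P, \fn_{r-2}]\subseteq\fn_{r-2}$ and $[\fh, \fn_r]\subseteq\fn_{r-2}$. So the common kernel $Y$ of $\fn_{r-2}$ is a nonzero $P$-submodule of $Q$, and $\fn_r$ kills $\fh Y$.

The $P$-module $K=[\M_\od, \widetilde Y]$ is not contained in $P$, so $P$ and $K$ generate $\G_\ev$. The space $KQ$ is nonzero and stable under $P$ and $K$. Hence $Q=KQ\subseteq\fh Y$. This gives $\fn_r=0$, a contradiction.
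\end{proof}

\section{Squares of odd elements}

Call $h\in P$ \emph{generic} if it acts on $E$ as a diagonal element of $\s$ that separates the elements of the weight lattice modulo $p$. Given such an $h$, a vector has \emph{weight} $\nu$ if it is a generalized eigenvector of $h$ with eigenvalue $\nu(h)$. We extend the forms $\xi_i$ by zero on the zero weight space of $T_\ev$. Since $n\geq6$ and $p\geq7$, a sum of at most five terms $\pm\ep_i$ vanishes modulo $p$ only if its terms cancel in pairs.

\begin{lm}\label{exchange}
There is no nonzero $P$-submodule $Y\simeq E\otimes W$ of $T_\od$ with the following two properties:
\begin{enumerate}
\item the kernel of $P$ on $W$ covers $\s$;
\item each $x\in\M_\od$ acts on $Y$ by $v\otimes w\mapsto\eta_x(w)v$ for some $\eta_x\in W^*$.
\end{enumerate}
\end{lm}
\begin{proof}
Suppose that $Y$ exists, and let $N=\{x\in\M_\od\mid\eta_x=0\}$. The map $b$ descends to $X=\widetilde Y/N$. Choose a generic $h$ that kills $W$. Then $X=X_0\oplus X'$, where $X_0=\M_\od/N\subseteq W^*$ has weight zero and $X'\simeq E\otimes W$ is the sum of the other weight spaces.

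Comparing weights, we see that $b(X', X')$ lies in the zero weight space $T^0$ of $T_\ev$. If $T^0\neq0$, take $t\in P$ acting on $T_\ev$ as $v''\otimes\zeta$. Then $t(v\otimes W)\subseteq v\otimes W+X_0$, and so
\[\zeta(b(v\otimes w, v'\otimes w'))\,v''\in T^0+\Bbbk v+\Bbbk v'.\]
Since $v''\in E$ is arbitrary, $b(X', X')=0$ in all cases.

For $t\in P$ and $x\in X'$, let $f(x)$ be the $X_0$-component of $tx$. The equivariance of $b$ gives
\[f(v\otimes w)(w')\,v'+f(v'\otimes w')(w)\,v=0.\]
Hence $f=0$, and $X'$ is a $P$-submodule. Its preimage in $\G_\od$ is isotropic, and $\dim X'>\dim X_0$. This contradicts the choice of $\M$.
\end{proof}

\begin{pr}\label{cover}
The ideal $[\M_\od, \M_\od]$ of $P$ covers $\s$.
\end{pr}
\begin{proof}
Assume the contrary. Then for $x, y\in\M_\od$ the element $\frac12[x, y]$ acts on $E$ as a scalar $q(x, y)$. Regard $\fo=\Lambda^2\M_\od$ as a Lie subalgebra of the Clifford algebra of $q$. Thus
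\[[x\wedge u, y\wedge u]=2q(y, u)\,x\wedge u-2q(x, u)\,y\wedge u-2q(u, u)\,x\wedge y.\]
The ideal $\fn=\mathrm{rad}(q)\wedge\M_\od$ is nilpotent, and $\fo/\fn\simeq\mathfrak{so}_d$, where $d$ is the rank of $q$. As an $\fo$-module, $\fn$ is built from trivial and natural $\mathfrak{so}_d$-modules.

Define $\sigma:\fo\to\gl(T_\ev)$ by $\sigma(x\wedge y)=\frac12(xy-yx)$. For $u, x, y\in\M_\od$, the operator
\begin{equation}\label{four}
[[u^2, x], y]=u^2(xy)-(yx)u^2+(yu)(ux)-(xu)(uy)
\end{equation}
is scalar on $E$. We will also use the following remark. A skew-symmetric bilinear map on $\fo$ that vanishes on all pairs $(x\wedge u, y\wedge u)$ is zero. Indeed, it is alternating as a function of four vectors, and therefore it is also symmetric on $\fo$.

\smallskip
\emph{Step 1: $\sigma(\fo)$ preserves $E$.} Only type $\mathrm{K}$ needs a proof. Set $\tau(\alpha)=\zeta\sigma(\alpha)|_E$, and suppose that $\tau\neq0$. Since $\sigma(\fo)$ is $P$-stable, $\tau(\fo)=E^*$. Compose \eqref{four} with $\zeta$, restrict to $E$, and use $\zeta\circ\frac12[x, y]=2q(x, y)\zeta$. This gives
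\[\zeta[\sigma(x\wedge u), \sigma(y\wedge u)]|_E=3q(y, u)\tau(x\wedge u)-3q(x, u)\tau(y\wedge u)-3q(u, u)\tau(x\wedge y).\]
By the remark,
\[\zeta[\sigma(\alpha), \sigma(\beta)]|_E=\tfrac32\tau([\alpha, \beta]) \quad\text{for all } \alpha, \beta\in\fo.\]
Hence $\fl=\ker\tau$ is a subalgebra of codimension $n$. The operator $[v\otimes\zeta, \sigma(\beta)]$ lies in $\sigma(\fl)$ and restricts to $v\otimes\tau(\beta)$ on $E$. If $\tau(\beta)(v)=0$, then it is zero on $T_\ev/E$. The last formula now shows that the image of $\fl$ in $\gl(\fo/\fl)$ contains $\mathfrak{sl}_n$.

If $\fn\not\subseteq\fl$, then $\fo=\fl+\fn$. In that case $\fo/\fl$ is a composition factor of a trivial or natural $\mathfrak{so}_d$-module, which is impossible. So we may regard $\fl$ as a subalgebra of $\mathfrak{so}_d$, and
\[\tfrac12d(d-1)\geq n^2+n-1.\]
Take $a\neq0$ in the orthogonal complement of $\fl$ for the trace form. This complement is $\fl$-stable of dimension $n$, so $\ad a$ has rank at most $2n$. Degenerating $a$ to a long root vector as in Lemma \ref{small}(2), we see that this rank is at least $2(d-3)$. Thus $d\leq n+3$, which contradicts the displayed inequality for $n\geq6$.

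\smallskip
\emph{Step 2: $\sigma(\fo)$ is scalar on $E$.} By \eqref{four} and the remark, $\sigma$ induces a Lie algebra homomorphism $\fo\to\mathfrak{pgl}(E)$. Its image is an $\s$-stable subalgebra, so it is $0$, $\mathfrak{sp}(E)$, $\mathfrak{psl}(E)$ or $\mathfrak{pgl}(E)$. These algebras have no nonzero solvable ideals, and for $n\geq6$ the last three are not quotients of any $\mathfrak{so}_d$. So the image is zero.

\smallskip
\emph{Step 3.} Now $xy$ is scalar on $E$ for all $x, y\in\M_\od$. Let $W=\M_\od/\{y\mid yE=0\}$, and let $w_x$ be the image of $x$ in $W$. Define $\eta_x\in W^*$ by $\eta_x(w_y)=xy|_E$. By Propositions \ref{noodd} and \ref{noeven}, $W\neq0$ and the forms $\eta_x$ exhaust $W^*$. Hence $Y=\M_\od E\simeq E\otimes W$, and $Y$ has property (2) of Lemma \ref{exchange}. The element $x^2$ acts on $W$ as $w_x\otimes\eta_x-\eta_x(w_x)$.

The pairs $(w_x, \eta_x)$ form a $P$-submodule $\Gamma$ of $W\oplus W^*$ that projects onto both summands. If $0\neq w\in\Gamma\cap W$, then $\eta_x(w)w_x\in\Gamma\cap W$ for all $x$. Hence $\Gamma=W\oplus W^*$, and the squares $x^2$ span $\gl(W)$ modulo scalars. Otherwise $\Gamma$ is the graph of a nondegenerate $P$-invariant form $\gamma$, with $\eta_x=\gamma(w_x, \cdot)$. Its invariance under $x^2$ reads
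\[(\gamma(w, u)+\gamma(u, w))\,\gamma(w, u')=2\gamma(w, w)\gamma(u, u'), \qquad w=w_x.\]
So either $\dim W=1$, or $\gamma$ is alternating and the squares $x^2$ span $\mathfrak{sp}(W)$.

In every case $P=[\M_\od, \M_\od]+P'$, where $P'$ is the ideal of elements that are scalar on $W$. Then $[P', P']$ covers $\s$ and kills $W$, contrary to Lemma \ref{exchange}.
\end{proof}

\section{The weights of the isotropy module}

Let $\fa$ be the image of $\M$ in $\gl(T)$. We regard operators on $T_\od$ as operators on $T$ that kill $T_\ev$. For an odd operator $x$, the restriction of $x^2$ to $T_\od$ factors through $T_\ev$, so its rank is at most $m$. To use this bound, we must separate the action of $\s$ from that of the kernel of $P$ on $T_\ev$.

\begin{lm}\label{factors}
There are an idempotent $\pi\in\End(T_\od)$ and Lie algebras $\fj\subseteq\fc$ of even operators on $T$, commuting with $\pi$ and preserving $E$, with the following properties.
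\begin{enumerate}
\item The space $\fa'=\{\pi x+x\pi\mid x\in\fa_\od\}$ lies in $\fa_\od$, and $\fj\subseteq[\fa', \fa']\subseteq\fc$. In particular, $\fj$ kills $(1-\pi)T_\od$.
\item If $t\in\fa_\ev$ kills $T_\ev$, then $\pi t\pi\in\fc$.
\item The algebra $\fj$ is perfect and covers $\s$.
\item Every composition factor of the $\fc$-module $\pi T_\od$ has the form $W\otimes L(\lambda)$, where $\fj W=0$ and $\fc$ acts on $L(\lambda)$ through its action on $E$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\mathcal{D}$ be the unital subalgebra of $\End(T_\od)\times\End(T_\od)^{op}$ generated by the pairs $(t, -t)$ with $t\in\fa_\ev$ and $tT_\ev=0$. The exchange of the two factors is an anti-involution of $\mathcal{D}$. The rule $(\beta, \beta')x=\beta x+x\beta'$ makes $\fa_\od$ a $\mathcal{D}$-module. Set $\fn=\{\beta\mid(\beta, -\beta)\in\mathcal{D}\}$. Then $\fa_\ev+\fn$ is a Lie algebra that normalizes $\fa_\od$, and $\fn$ is its kernel on $T_\ev$.

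Write $1\in\mathcal{D}$ as a sum of the largest possible number of nonzero orthogonal symmetric idempotents $(\pi_i, \pi_i)$. This decomposes $\fa_\od$, and the brackets between different summands kill $T_\ev$. By Proposition \ref{cover}, there is $\pi=\pi_i$ such that $[\fa', \fa']$ is not scalar on $E$.

For $t\in\fa_\ev$, the element $[[t, \pi], \pi]$ lies in $\fn$, and $t-[[t, \pi], \pi]$ commutes with $\pi$. So the image of $[\fa', \fa']$ in $\gl(T_\ev)$ is $P$-stable, and $[\fa', \fa']$ covers $\s$. Let $\fn_1$ be the centralizer of $\pi$ in $\fn$, and set $\fc=[\fa', \fa']+\fn_1$. The bracket of two ideals of $\fc$ that cover $\s$ again covers $\s$. Let $\fj$ be the smallest such ideal. Then (1)--(3) hold. Moreover, $\fj$ is killed by every homomorphism from $\fc$ to a Lie algebra whose simple subquotients have dimension less than $m(m-1)/2$, because the simple quotient of $\s$ has at least this dimension.

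The algebra $(\pi, \pi)\mathcal{D}(\pi, \pi)$ has no nontrivial symmetric idempotents, and symmetric idempotents lift modulo the radical. So its semisimple quotient is $\Bbbk$, $\Bbbk\times\Bbbk$ or $\mathrm{Mat}_2(\Bbbk)$. Thus the composition factors of $\fn_1$ on $\pi T_\od$ have dimension at most $2$.

Let $Y$ be a composition factor of $\pi T_\od$ over $\fc$. If $\fj Y=0$, then (4) holds with $\lambda=0$. So assume that $\fj Y\neq0$. Let $\fn_2$ be the kernel of $\fc$ on $E$, and apply Lemma \ref{block} to either of the ideals $\fn_1, \fn_2$. We claim that $l=0$. Otherwise some $[x^2, f]$ with $x\in\fa'$ and $f\in\OO(l)$ is invertible, since $\fc$ is spanned by $\fn_1$ and the squares $x^2$. Then $\dim Y=rp^l\leq2m$, where $r$ is the rank of $Y$ over $\OO(l)$. The image of $\fc$ in $\gl(Y)$ maps to $\mathrm{Der}\,\OO(l)$ with kernel in $\gl_r\otimes\OO(l)$. Its simple subquotients have dimension at most $\max(lp^l, r^2)<m(m-1)/2$. This contradicts $\fj Y\neq0$.

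Using $\fn_1$, we get $Y=W\otimes Z$ with $\dim W\leq2$. Here $Z$ is an irreducible projective representation of $\fc/\fn_1$. This algebra has a basis consisting of squares $x^2$, and each of them can be represented on $Z$ by an operator of rank at most $m$. The sum of the images of these operators is a subrepresentation. Hence $\dim Z\leq m\dim(\fc/\fn_1)$. This number is at most $n^3$ for $\mathfrak{sl}(E)$, and at most $(n+1)^2(n+2)/2$ for $\mathfrak{sp}(E)$. In both cases $\dim Z<p^{\rk\s}$.

If $\fn_2\neq\fn_1$, then $\fn_2/\fn_1=E\otimes\zeta$. The commutators of its representatives on $Z$ define an $\s$-invariant alternating form on $E$. A nonzero form would be nondegenerate, and the resulting Heisenberg algebra would force $\dim Z\geq p^{n/2}$. So these representatives commute. Since $\fn_2$ generates a simple associative algebra on $Y$, they are scalars. Lemma \ref{small}(1) now gives $Z=L(\lambda)$. Finally, $\fj W=0$ because $\dim W\leq2$.
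\end{proof}

Fix a generic $h\in P$ whose image in $\fa$ lies in $\fj$.

\begin{pr}\label{alternative}
One of the following statements holds.
\begin{enumerate}
\item The kernel of $P$ on $T_\od$ covers $\s$.
\item The $\fj$-module $T_\od$ has exactly one nontrivial composition factor, which is $E$ or $E^*$. For every long root $\theta=\ep_i-\ep_j$ we have $w\otimes\xi_j\in\fa$, where $w$ spans the subspace of degree $1$ in $T_\od$.
\end{enumerate}
\end{pr}
\begin{proof}
Let $L(\lambda_1), \ldots, L(\lambda_s)$ be the nontrivial composition factors of $T_\od$ over $\fj$. If $s=0$, then the perfect algebra $\fj$ kills $T_\od$, and (1) holds. Let $s>0$.

Suppose that $c\in[\fa', \fa']$ is not scalar on $E$. Triangularizing $c$ on each $W$ of Lemma \ref{factors}(4) and using Lemma \ref{small}(2), we get
\begin{equation}\label{sum}
\rho(\lambda_1)+\cdots+\rho(\lambda_s)\leq\rk(c|_{T_\od}).
\end{equation}
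We may take $c=x^2$, which has rank at most $m<2(n-2)$. Fix $\theta=\ep_i-\ep_j$. By Lemma \ref{small}(3), the degrees occurring in $T_\od$ lie in $[-\mu, \mu]$, where the largest degree $\mu$ is $1$ or $2$. Since $p\geq7$, the residues $\pm(\mu+1)$ do not occur.

\smallskip
\emph{Claim. For every $w\in T_\od$ of degree $\mu$, the space $\fa'$ contains an operator
\[y=w\otimes\xi_j+v_i\otimes\eta,\]
where $\eta\in T_\od^*$ vanishes outside degree $-\mu$.}

Set $k=2\mu-1$. Lift $v_j$ and the element $z_k$ of Lemma \ref{cartan}(4) to weight vectors $\partial\in\G_\ev$ and $z\in P$. Then $u=(\ad\partial)^kz\in P$ has weight $\theta$ and acts on $E$ as $e_\theta$. Let $e\in\fj$ have the same two properties. The operator $t=u-e$ kills $T_\ev$. So $\pi t\pi\in\fc$ acts on each factor $W\otimes L(\lambda)$ through $W$. It has weight $\theta$ and $hW=0$, so it acts on this factor as zero. Therefore $\pi u\pi$ induces $1\otimes e_\theta$ on every factor. It follows that $w=uw'$ for some $w'\in\pi T_\od$ of degree $\mu-2$.

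Lift $w'$ to an element of $\G_\od$ of the same degree. Expanding $(\ad\partial)^kz$ as an operator on $\G_\od$, we get
\[uw'=[y, \partial]\pm z\partial^kw',\]
where $y\in\G_\od$ has degree $\mu+1$. The element $\partial^kw'$ has degree $-\mu-1$. So both $y$ and $\partial^kw'$ lie in $\M$, and $yv_j=w$ in $T$. The degrees in $T_\ev$ are $0$ and $\pm1$. Hence $y$ kills all the other weight spaces of $T_\ev$, and on $T_\od$ it can only map degree $-\mu$ to $\Bbbk v_i$. All nonzero degrees of $T_\od$ occur in $\pi T_\od$, so $y\in\fa'$. This proves the claim.

If $\mu=1$, then $y=-zw'$, and we have in addition
\begin{equation}\label{skew}
\eta(w')=0.
\end{equation}
Indeed, $[w', w']$ has degree $-2$, so it lies in $P$. Hence $2[zw', w']=[z, [w', w']]\in P$.

\smallskip
Suppose that $\eta\neq0$ for every operator $y$ in the claim with $w\neq0$. Fix one of them. The claim for $-\theta$ gives $y^-=w^-\otimes\xi_i+v_j\otimes\eta^-\in\fa'$ with $\eta(w^-)\neq0$. The operator $c=[y, y^-]$ satisfies
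\[c|_{T_\ev}=\eta(w^-)\,v_i\otimes\xi_i+\eta^-(w)\,v_j\otimes\xi_j, \qquad c|_{T_\od}=w^-\otimes\eta+w\otimes\eta^-.\]
By \eqref{sum} and Lemma \ref{small}(3), every $L(\lambda_r)$ is $E$ or $E^*$, and $\mu=1$. Since $c$ has rank at most $2$ on $T_\od$, it kills $W$ in each factor $W\otimes L(\lambda_r)$. So each $L(\lambda_r)$ contributes as many nonzero eigenvalues of $c$ as $T_\ev$ does. But $c$ has the same nonzero eigenvalues on $T_\ev$ and $T_\od$. Thus $s=1$, the subspace of degree $-1$ is $\Bbbk w'$, and \eqref{skew} gives $\eta=0$. This is a contradiction.

Hence $y=w\otimes\xi_j\in\fa'$ for some $w\neq0$. By Proposition \ref{noodd}, $xw\neq0$ for some $x\in\fa'$. The operator $[x, y]$ has rank one on $E$ and rank at most one on $T_\od$. Now \eqref{sum} gives (2).
\end{proof}

\section{The recognition theorem}

\begin{pr}\label{isotropy}
The space $V=E\oplus\M_\od E$ is an $\M$-submodule of $T$. The odd part of $\fa|_V$ is that of one of the following superalgebras:
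\begin{enumerate}
\item $\mathfrak{sl}(V)$ or $\mathfrak{spe}(V)$, if $\s=\mathfrak{sl}(E)$;
\item $\mathfrak{spo}(V)$, if $\s=\mathfrak{sp}(E)$.
\end{enumerate}
Moreover, $\fa|_V$ lies in $\gl(V)$, $\mathfrak{cpe}(V)$ or $\mathfrak{cspo}(V)$, respectively. For a suitable generic $h$, the only weight of $T/V$ is zero, and zero is not a weight of the odd part of $\fa|_V$.
\end{pr}
\begin{proof}
Set $V_\od=\fa_\od E$. It is nonzero by Proposition \ref{noeven}.

\smallskip
\emph{Case 1: the kernel of $P$ on $T_\od$ covers $\s$.} Then $\fa$ contains a copy of $\s$ that kills $T_\od$ and a complement of $E$ in $T_\ev$. In type $\mathrm{K}$ it also contains the operators $E\otimes\zeta$, extended by zero on $T_\od$. Take $h$ acting through this copy of $\s$.

If $\s=\mathfrak{sl}(E)$, then the isotypic decomposition over $\s$ and Proposition \ref{noodd} give $\fa_\od=\Hom(E, V_\od)\oplus\Hom(T_\od, E)$. We obtain $\mathfrak{sl}(V)$.

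Let $\s=\mathfrak{sp}(E)$, with form $\langle\,,\rangle$. The nontrivial isotypic component of $\fa_\od$ is spanned by the operators
\[w\otimes\langle v, \cdot\rangle+v\otimes\eta, \qquad v\in E, \ (w, \eta)\in\Gamma,\]
for some subspace $\Gamma\subseteq T_\od\oplus T_\od^*$. The first projection of $\Gamma$ is $V_\od$. The bracket of two such operators restricts to an element of $\mathfrak{csp}(E)$. This means that
\[\eta(w')=\eta'(w) \quad\text{for all } (w, \eta), (w', \eta')\in\Gamma.\]
In type $\mathrm{K}$ there may also be $\s$-invariant elements $x\in\fa_\od$. They kill $E$ and map $T_\od$ to the complement of $E$. The bracket with $v\otimes\zeta$ shows that $(0, \zeta x)\in\Gamma$, so $x$ kills $V_\od$. Thus $V$ is a submodule, and $(w, w')\mapsto\eta(w')$ is a well-defined symmetric form on $V_\od$. It is nondegenerate by Proposition \ref{noodd}. We obtain the odd part of $\mathfrak{spo}(V)$, and the even operators normalizing it lie in $\mathfrak{cspo}(V)$.

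\smallskip
From now on assume that Case 1 does not occur. Then every element of $\fa_\ev$ that kills $T_\od$ is scalar on $E$, and Proposition \ref{alternative}(2) holds. Write $T_\od=Y\oplus Y_0$, where $Y_0$ is the zero weight space and $Y$ is the sum of the other $n$ weight spaces. Each of the latter is one-dimensional.

\smallskip
\emph{Case 2: $\s=\mathfrak{sp}(E)$.} Let $w_i\in Y$ have weight $\ep_i$, so that $y_i=w_i\otimes\xi_{-i}\in\fa$. For $x\in\fa_\od$, the restriction $[x, y_i]|_E=xw_i\otimes\xi_{-i}$ lies in $\mathfrak{csp}(E)$. Hence $xw_i\in\Bbbk v_i$.

Suppose that $Y$ is not $P$-stable. Then $0\neq tw_i\in Y_0$ for some $i$ and some $t\in\fa_\ev$ of weight $-\ep_i$. The operator $y=[t, y_i]$ kills $T_\od$ and equals $tw_i\otimes\xi_{-i}$ on $E$. Choose a weight vector $x\in\fa_\od$ with $xtw_i\neq0$. As before, $xtw_i\in\Bbbk v_i$, so $x$ has weight $\ep_i$. Hence $xY=0$ and $xT_\od=\Bbbk v_i$. Then $[x, y]$ kills $T_\od$ and has rank one on $E$, a contradiction.

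So $Y$ is a $P$-submodule, and it is isomorphic to $E$ over $\fj$. The restrictions $x|_Y$ form a nonzero $\s$-stable space of diagonal matrices, so they are the scalars. Thus $Y\simeq E\otimes W$ with $\dim W=1$, contrary to Lemma \ref{exchange}. Case 2 is impossible.

\smallskip
\emph{Case 3: $\s=\mathfrak{sl}(E)$.} Suppose that $0\neq xv_i\in Y_0$ for some $x\in\fa_\od$ of weight $-\ep_i$. Choose a weight vector $x'\in\fa_\od$ with $x'xv_i=v_j$ for some $j$. By weights, $x$ and $x'$ kill $Y$, and $c=[x, x']$ acts on $E$ as $v_j\otimes\xi_i$. If $i=j$, replace $c$ by its bracket with a root vector of $\fj$ of weight $\ep_k-\ep_i$. Now $c$ kills $Y$ and its weight is a root, so it kills $Y_0$ too. It is not scalar on $E$, a contradiction. Hence $V_\od=Y$.

Identify $Y$ with $E$ or $E^*$ over $\fj$. For $t\in\fa_\ev$, consider the difference between $t|_Y$ and the operator on $Y$ induced by $t|_E$. These differences form an $\s$-stable space. Suppose that it contains a non-scalar operator. Then the difference is nonzero for some $t$ of weight $\theta$. Subtracting from $t$ an element of $\fj$, we get an operator that kills $T_\od$ and is not scalar on $E$. So all the differences are scalars.

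Suppose that $Y=E$. Then $\fa$ contains the operators $y=e_\theta:E\to Y$. For $x\in\fa_\od$ put $C=x|_Y$. The operator $[x, y]$ acts as $Ce_\theta$ on $E$ and as $e_\theta C$ on $Y$. Their difference is a scalar of rank at most $2$, hence zero. So $C$ is scalar, contrary to Lemma \ref{exchange}.

Thus $Y=E^*$, and $\fa$ contains the operators $\xi_j\otimes\xi_j:E\to E^*$. The same computation shows that every $C=x|_Y$ is skew-symmetric. Hence
\[\fa_\od|_V\subseteq\mathrm{Sym}_2(E^*)\oplus\Lambda^2E^*\oplus\Lambda^2E.\]
The three summands are simple and pairwise non-isomorphic, and $\fa_\od|_V$ contains the first and the third. For $B\in\Lambda^2E^*$ and $C\in\Lambda^2E$ we have $BC+(CB)^t=2BC$, which is not always scalar. So the second summand does not occur. We obtain $\mathfrak{spe}(V)\subseteq\fa|_V\subseteq\mathfrak{cpe}(V)$.

The assertion about weights is clear in Cases 1 and 3.
\end{proof}

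\begin{tr}\label{main}
Let $\G$ be a finite dimensional simple Lie superalgebra with $\G_\od\neq0$ over an algebraically closed field of characteristic $p>5$. Suppose that $\G_\ev$ has a quotient $A$ of Cartan type in $m\geq6$ variables. Then $\G$ has a Weisfeiler filtration
\[\G=\G_{(-2)}\supseteq\G_{(-1)}\supset\G_{(0)}\supset\G_{(1)}\supset\cdots\supset 0\]
with the following properties, where $\fg=\gr\G$.
\begin{enumerate}
\item The even part of $\G_{(0)}$ is the preimage of $A_{(0)}$.
\item The superalgebra $\fg_{-2}\oplus\fg_{-1}\oplus\fg_0$ is one of those in table \eqref{table}, and $\fg$ is a graded subalgebra of its prolong.
\item For every long root $\ep_i-\ep_j$ there is an even $z\in\fg_1$ with $[[z, v_j], v_j]=v_i$. If $\fg_{-2}\neq0$, then $[\fg_1, \fg_{-2}]=\fg_{-1}$.
\end{enumerate}
\end{tr}
\begin{proof}
Let $\G_{(0)}=\M$, and let $\G_{(-1)}$ be the preimage of $V$ in $\G$. Following Weisfeiler, set
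\begin{align*}
\G_{(-i-1)}&=\G_{(-i)}+[\G_{(-i)}, \G_{(-1)}], && i\geq1,\\
\G_{(i+1)}&=\{x\in\G_{(i)}\mid[x, \G_{(-1)}]\subseteq\G_{(i)}\}, && i\geq0.
\end{align*}
The subalgebra generated by $\G_{(-1)}$ contains $\G_\ev$ and $\M_\od$. By Proposition \ref{noeven} it equals $\G$, so the filtration is exhaustive. The intersection of its terms is a proper ideal, hence zero. By construction $\fg$ is transitive, $\fg_{-1}=V$ generates the negative part, and $\fg_0=\fa|_V$. Thus $\fg$ embeds in the prolong of its non-positive part.

Let $\fg_0'$ be the subalgebra generated by the odd part of $\fg_0$. By Proposition \ref{isotropy}, it is $\mathfrak{sl}(V)$, $\mathfrak{spe}(V)$ or $\mathfrak{spo}(V)$. The assertion about weights in that proposition shows that $\fg_0'$ kills $\fg_{-i}$ for $i\geq2$. Since $V=\fg_0'V$, we get $\fg_{-3}=[V, \fg_{-2}]=0$.

The bracket embeds $\fg_{-2}^*$ in the space of $\fg_0'$-invariant bilinear forms on $V$. This space is zero for $\mathfrak{sl}(V)$. It is spanned by the defining odd form for $\mathfrak{spe}(V)$, and by the defining even form for $\mathfrak{spo}(V)$. The even part of $\fg_{-2}$ is $T_\ev/E$, which is nonzero exactly in type $\mathrm{K}$. In that type $P$ maps onto $\mathfrak{csp}(E)$, so $\fg_0=\mathfrak{cspo}(V)$. This proves (1) and (2).

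Lift the element $z_1$ of Lemma \ref{cartan}(4) to a vector of weight $\ep_i-2\ep_j$ in $P$. The weights of $T$ are among $0, \pm\ep_k$, so this vector kills $T$. Up to a sign, its image in $\fg_1$ is the required element $z$.

Finally, let $\fg_{-2}\neq0$. In type $\mathrm{K}$, the operators $E\otimes\zeta\subseteq\fa$ kill $V$ but not $T$. In the periplectic case, Proposition \ref{noodd} gives an element of $\fa_\od$ of some weight $\ep_k$ that is nonzero on $Y_0$, and it kills $V$ by weights. In both cases $[\fg_1, \fg_{-2}]$ is a nonzero submodule of the simple $\fg_0$-module $V$.
\end{proof}

\begin{rem}\label{sharp}{\rm
Every row of \eqref{table} occurs. For a simple superalgebra from one of the eight series, the map $\phi$ restricts an even vector field to the locus where the odd coordinates vanish.

The bound $m\geq6$ cannot be lowered. Consider the modular analogue of $\mathrm{E}(5|10)$ (cf. \cite{Ka}). Its even part is $A=\mathrm{S}(5; \underline{N})^{(1)}$, identified with the exact $4$-forms. Its odd part consists of the exact $2$-forms, and the odd bracket is the exterior product. The constant $2$-forms give a simple quotient $\Lambda^2E^*$ of the $A_{(0)}$-module $\G_\od$, on which $b$ is nonzero. So every isotropic submodule consists of forms vanishing at the origin. Hence $T_\od$ maps onto $\Lambda^2E^*$ for every choice of $\M$, and this happens in no row of the table.}
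\end{rem}

\begin{rem}\label{open}{\rm
Theorem \ref{main} does not prove the whole conjecture of \cite{Le}. It says nothing when $\G_\ev$ has no quotient of Cartan type in six or more variables. In particular, a quotient obtained from such an algebra by adjoining outer derivations $\partial_i^{p^k}$ is not of Cartan type in our sense. We have also not listed the graded subalgebras and the filtered deformations that occur in each row of \eqref{table}. For Lie algebras this was a separate step (see \cite{PS}).}
\end{rem}

\end{document}
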